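\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\title{On Visibility Graphs of Point Sets with Small Clique Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\maketitle

\begin{abstract}
Two points of a discrete set $X\subset\R^2$ are adjacent in the visibility graph $\V(X)$ if no point of $X$ lies between them. Pfender realized every graph as the subgraph of $\V(X\cup\Z^2)$ induced by some set $X$, and deduced that visibility graphs with clique number six can have arbitrarily large chromatic number. He asked about clique numbers four and five, and about smaller examples. We show that finite visibility graphs with clique number four have bounded chromatic number: the point set is covered by a bounded number of lines, or it is projectively a subset of $\Z^2$ and the line at infinity. We also prove Pfender's theorem with $2^{O(n)}$ lattice points for graphs on $n$ vertices, which is optimal up to the constant in the exponent, and we reach chromatic number $k$ with clique number at most six on $k^{O(\log\log k)}$ points.
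\end{abstract}

\section{Introduction}

A visibility graph records which objects of a geometric configuration can be joined by an unobstructed segment. In this paper the objects are points, and the only obstacles are the other points. For a discrete set $X\subset\R^2$, two points of $X$ {\em see} each other if the open segment between them misses $X$. These pairs are the edges of the {\em visibility graph} $\V(X)$.

K\'ara, P\'or and Wood~\cite{KPW} asked whether the chromatic number $\chi(\V(X))$ is bounded in terms of the clique number $\omega(\V(X))$. They showed that the two are equal when $\omega(\V(X))\le 3$. They also observed that $\omega(\V(\Z^2))=\chi(\V(\Z^2))=4$, since reduction modulo $2$ is a proper coloring. Pfender answered their question through the following theorem.

\begin{theorem}[Pfender~\cite{P}]\label{pf}
Every finite graph is isomorphic to the subgraph of $\V(X\cup\Z^2)$ induced by $X$, for a suitable $X\subset\R^2$.
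\end{theorem}

We say that such a set $X$ {\em represents} the graph. If the graph is triangle-free, then $X$ and the lattice points in its convex hull form a finite set with clique number at most six, while the chromatic number can be as large as we like. Pfender ended with two problems: to find smaller point sets, and to decide what happens for clique numbers four and five.

For a graph on $n$ vertices, his construction uses coordinates of size $2^{\Omega(n^4)}$. We determine the right order of the exponent.

\begin{theorem}\label{sharp}
Every graph on $n$ vertices is represented by a set $X\subset[0,2^{16n}]^2$. For almost all graphs on $n$ vertices, every representing set has more than $2^{n/9}$ lattice points in its convex hull.
\end{theorem}

If only the chromatic number matters, far fewer points suffice.

\begin{theorem}\label{small}
For every large $k$ there is a set $Y\subset\R^2$ of $k^{O(\log\log k)}$ points with $\chi(\V(Y))\ge k$ and $\omega(\V(Y))\le 6$.
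\end{theorem}

On the second problem, Diwan and Roy~\cite{DR} found a set on three lines with clique number four and chromatic number six. They singled out boundedness for clique number four as the main remaining question. Abel et al.~\cite{A} proved that, for every $\ell$, every sufficiently large finite set contains $\ell$ collinear points or an empty convex pentagon (see also~\cite{Ba}). So large sets with clique number four contain long lines. Excluding empty pentagons does not bound the chromatic number, however, as Cibulka, Kyn\v{c}l and Valtr~\cite{CKV} constructed such sets with arbitrarily large cliques. Our main result describes the sets with clique number at most four.

\begin{theorem}\label{main}
There is a constant $C$ such that every finite set $P\subset\R^2$ with $\omega(\V(P))\le4$ has one of the following properties.
\begin{enumerate}
\item $P$ is covered by $C$ lines.
\item A projective transformation maps $P$ into the union of $\Z^2$ and the line at infinity, and no two points whose images lie in $\Z^2$ and are congruent modulo $2$ see each other in $P$.
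\end{enumerate}
\end{theorem}

The points on a line induce a path. Hence $\chi(\V(P))\le 2C$ in the first case, and $\chi(\V(P))\le4+2$ in the second.

\begin{corollary}
Finite visibility graphs with clique number at most four have bounded chromatic number.
\end{corollary}

Clique number five is now the only undecided case. We do not settle it.

\section{Proofs of Theorems~\ref{sharp} and~\ref{small}}

As in~\cite{P}, divisibility will decide which segments contain lattice points, but we use a single prime denominator.

\begin{lemma}\label{crit}
Let $s,s',a,a'$ be integers, let $q$ be a prime not dividing $a-a'$, and let $g=\gcd(s-s',a-a')$. The open segment from $(s,a/q)$ to $(s',a'/q)$ meets $\Z^2$ if and only if $(g-t)a+ta'\equiv0\pmod q$ for some integer $t$ with $0<t<g$.
\end{lemma}
\begin{proof}
The points of $\Z\times\frac1q\Z$ on the open segment have second coordinates $((g-t)a+ta')/(gq)$ with $0<t<g$, and $g$ is invertible modulo $q$.
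\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $G$ have vertex set $\{1,\dots,n\}$, with $n\ge2$. Take a prime $q$ with $2^{12n}<q<2^{12n+1}$. Put $H=\lfloor q/(2n)\rfloor$ and $g_{ij}=H(j-i)$ for $i<j$. Define intervals in $\F_q$ by
$$I_{ij}=\{g_{ij}+1,\dots,2g_{ij}-1\}\ \mbox{ if }ij\in E(G),\qquad I_{ij}=\{1,\dots,g_{ij}-1\}\ \mbox{ otherwise.}$$
We first find distinct nonzero $b_1,\dots,b_n\in\F_q$ with
\begin{equation}\label{res}
\frac{g_{ij}b_i}{b_i-b_j}\in I_{ij}\qquad\mbox{for all }i<j.
\end{equation}
Let $\psi(x)=e^{2\pi\sqrt{-1}\,x/q}$. We use Weil's bound for rational functions (see~\cite{MM}): if $b_1,\dots,b_r\in\F_q$ are distinct and $h_1,\dots,h_r\in\F_q$ are not all zero, then
$$\Bigl|\sum_{b\ne b_1,\dots,b_r}\psi\Bigl(\sum_i\frac{h_i}{b_i-b}\Bigr)\Bigr|\le 2r\sqrt q.$$

Let $b_1=1$, and suppose that $b_1,\dots,b_{j-1}$ have been chosen. For $i<j$, let $J_i$ be an interval of $\lfloor g_{ij}/2\rfloor$ residues, and let $\varphi_i$ be a translate of $(1_{J_i}*1_{J_i})/|J_i|$ supported in $I_{ij}$. Then $0\le\varphi_i\le1$. In the expansion $\varphi_i(x)=\sum_hc_i(h)\psi(hx)$ we have $c_i(0)=|J_i|/q\ge(j-i)/(5n)$, and $\sum_h|c_i(h)|=1$ by Parseval's identity. Since $\prod_{i<j}c_i(0)\ge n!/(5n)^n\ge14^{-n}$, expanding the product gives
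$$\sum_{b\ne b_1,\dots,b_{j-1}}\ \prod_{i<j}\varphi_i\Bigl(\frac{g_{ij}b_i}{b_i-b}\Bigr)\ \ge\ (q-n)14^{-n}-2n\sqrt q\ >\ 1.$$
So some $b\ne0$ contributes a positive term, and we take it as $b_j$.

Now represent $b_i$ by an integer in $[2qi^2,2qi^2+q)$. With $M=\operatorname{lcm}(1,\dots,n)\le4^n$, put
$$x_i=(Hi,\ HMb_i/q)\in[0,2^{16n}]^2.$$
The sequence $(b_i)$ is strictly convex, so no three $x_i$ are collinear. As $q$ does not divide $HM$, Lemma~\ref{crit} applies to $x_i$ and $x_j$. Here $g=g_{ij}$, and the congruence reads $t\equiv g_{ij}b_i/(b_i-b_j)$. By~\eqref{res} it has a solution with $0<t<g_{ij}$ exactly when $ij\notin E(G)$. Thus the $x_i$ represent $G$.

For the lower bound, suppose that $X=\{x_1,\dots,x_n\}$ represents $G$ and that $K=\Z^2\cap\conv X$ has at most $N=2^{n/9}$ points. After an affine automorphism of $\Z^2$ we have $K\subset B=\Z^2\cap[-2N,2N]^2$. This is clear if $K$ is collinear. Otherwise we map an empty triangle of $K$ to $(0,0),(1,0),(0,1)$, and use that $\conv K$ has area less than $N$ by Pick's formula.

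The labeled graph $G$ is then determined by the signs of $\det(x_i-w,x_j-w)$ and $\langle x_i-w,x_j-w\rangle$ for $w\in B\cup X$. These are $O(n^2(N^2+n))$ polynomials of degree at most two in $2n$ variables. By Warren's theorem (see~\cite{PR} for the version allowing zero signs), $s\ge v$ such polynomials in $v$ variables have at most $O(s/v)^v$ sign patterns. This leaves at most $2^{4n^2/9+O(n\log n)}=o(2^{\binom n2})$ graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
We imitate the classical triangle-free graphs that join distant vertices of a cube~\cite{E}. Let $d=\lceil6\ln k\rceil$, $D=12d$ and $T=d^2$. For large $k$ there are distinct primes $p_1,\dots,p_D\in[T,2T]$. Let $M$ be their product, and take a prime $q$ with $T^{4d}/2<q<T^{4d}$.

For $\alpha\in\{0,1\}^D$, let $s_\alpha\in[0,M)$ be the integer with $s_\alpha\equiv\alpha_i\pmod{p_i}$ for all $i$. Choose distinct integers $r_\alpha\in[1,4^D]$ one at a time, so that no three of the points
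$$x_\alpha=(s_\alpha,\ Mr_\alpha/q)$$
are collinear. This is possible because the $s_\alpha$ are distinct, so fewer than $4^D$ values are excluded at each step. Let $X$ be the set of these points.

If $\alpha\ne\beta$ agree in $A$ coordinates, then the number $g$ of Lemma~\ref{crit} satisfies $T^A\le g\le4^D(2T)^A$. If $A\ge4d$, then $g>q$, so the congruence has a solution and a lattice point lies between $x_\alpha$ and $x_\beta$. If $A\le2d$, then
$$0<(g-t)r_\alpha+tr_\beta\le16^D(2T)^{2d}<q\qquad(0<t<g),$$
so $x_\alpha$ and $x_\beta$ see each other in $X\cup\Z^2$.

Among any three vectors of $\{0,1\}^D$, two agree in at least $4d$ coordinates. So $X$ represents a triangle-free graph. An independent set has Hamming diameter at most $10d$, and by Kleitman's diameter theorem~\cite{K} such a set has size at most $\sum_{j\le5d}\binom Dj\le2^De^{-d/6}$. The chromatic number is therefore at least $e^{d/6}\ge k$. The set $Y=X\cup(\Z^2\cap\conv X)$ has clique number at most $2+4$, and $|Y|=O(4^DM^2)=e^{O(d\log d)}$.
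\end{proof}

\section{Proof of Theorem~\ref{main}}

From now on $P$ is finite and $\V(P)$ contains no $K_5$. A subset $S\subset P$ is {\em closed} if $S=P\cap\conv S$. In that case $\V(S)$ is an induced subgraph of $\V(P)$.

Write the points of the plane as vectors $(x,y,1)$. A {\em chart} is a choice of basis of $\R^3$. It splits $P$ into sets $P^+$, $P^0$ and $P^-$ according to the sign of the third new coordinate. The {\em image} of a point with new coordinates $(\xi,\eta,\zeta)$ is $(\xi/\zeta,\eta/\zeta)$; it lies at infinity if $\zeta=0$. Segments between points of $P^+$ are mapped to segments, so we identify $P^+$ with its image.

We prove the next two lemmas in Sections~\ref{sgrid} and~\ref{sext}.

\begin{lemma}\label{grid}
For every $m$ there is a $C$ with the following property. If $P$ is not covered by $C$ lines, then in some chart $\{1,\dots,m\}^2$ is a closed subset of $P^+$.
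\end{lemma}

\begin{lemma}\label{ext}
The following holds for $m$ large enough. If $\{1,\dots,m\}^2$ is a closed subset of $P^+$ in some chart, then $P^+\subset\Z^2$, $P^-=\emptyset$, and no two points of $P^+$ that are congruent modulo $2$ see each other.
\end{lemma}

Take $m$ from Lemma~\ref{ext} and then $C$ from Lemma~\ref{grid}. If $P$ is not covered by $C$ lines, the chart is the transformation required in Theorem~\ref{main}.\qed

\section{Proof of Lemma~\ref{grid}}\label{sgrid}

We peel off long rows of points and show that their lengths form an almost concave sequence. Starting from a longest line, this forces many rows to have almost the same length, which in turn produces the collinearities of a grid.

\subsection*{Peeling rows}

\begin{claim}\label{peel}
Let a closed set $S$ lie in a closed half-plane with boundary $L$, and suppose that $Q=S\setminus L$ is not collinear. Then $\conv Q$ has an edge whose line has all but at most two points of $S\cap L$ strictly on the side opposite to $Q$.
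\end{claim}
\begin{proof}
Let $L$ be horizontal with $Q$ above it. Order $Q$ by height, breaking ties from left to right. Let $v,v'$ be the first two points, and let $r$ be the first point off the line $vv'$. If $v$ and $v'$ have equal height, the line $vv'$ is as required.

Otherwise, say that $r$ is to the right of $vv'$. The set $S\cap L$ and the points of $Q$ up to $r$ form a closed set, in which only $r$ lies off the lines $L$ and $vv'$. Two consecutive points of $S\cap L$ strictly to the right of $vv'$ would thus form a $K_5$ with $v,v',r$. So at most two points of $S\cap L$ lie on or to the right of $vv'$. Take the left one of the two edges of $\conv Q$ at $v$. Below $v$ its line runs on or to the right of $vv'$, so this edge is as required.
\end{proof}

Let $h=m+8$. Choose in turn $\eps>0$ small, $k$ large and $C$ large, each in terms of the previous constants. Let $L_1$ be a line containing the largest number $n$ of points of $P$. The vertices of an empty pentagon form a $K_5$, and $|P|>C$. By the theorem of Abel et al.\ quoted in the introduction, we may therefore assume that $n$ is as large as we wish in terms of $k$.

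In one of the two closed half-planes bounded by $L_1$, the points of $P$ form a set $S_1$ that is not covered by $k+2$ lines. Put $S_{i+1}=S_i\setminus L_i$, and let $L_{i+1}$ be the line given by Claim~\ref{peel} for $S_i$ and $L_i$. This defines closed sets $S_i$ and distinct lines $L_i$ for $i\le k+2$. The open side of $L_i$ containing $S_i\setminus L_i$ is called {\em above}, and the other open side {\em below}.

Let $R_i=S_i\cap L_i$. All but at most two points of $R_i$ are below $L_{i+1}$, and those below see all of $R_{i+1}$. For $i\le k$, let $R_i'$ be the set of points of $R_i$ that are below both $L_{i+1}$ and $L_{i+2}$. It is an interval of $R_i$, and we claim that
\begin{equation}\label{seven}
|R_i\setminus R_i'|\le7.
\end{equation}
Let $r\in S_{i+2}$ be nearest to $L_{i+1}$. Then $r$ sees all of $R_{i+1}$, and $|R_{i+1}|\ge2$. As there is no $K_5$, of any two consecutive points of $R_i$ below $L_{i+1}$ at least one is blocked from $r$. The blocking point lies in $R_{i+1}$, and different points need different blockers. If the blocked point is not below $L_{i+2}$, then neither is its blocker, and at most two points of $R_{i+1}$ are of this kind. So the interval of points of $R_i$ that are below $L_{i+1}$ but not below $L_{i+2}$ has at most five elements. This proves~\eqref{seven}.

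The same argument gives $|R_{i+1}|\ge(|R_i|-3)/2$. Since $n$ is large, $n_i=|R_i'|\ge2$ for all $i\le k$.

\subsection*{Concavity}

Orient each $L_i$ so that its upper side is on the left. Number the points $p_i(j)$ of $R_i$ in this direction by consecutive integers, so that $R_i'=\{p_i(1),\dots,p_i(n_i)\}$. Let $1<i<k$, $1\le a\le n_{i-1}$ and $1\le c\le n_{i+1}$. The open segment from $p_{i-1}(a)$ to $p_{i+1}(c)$ lies in $\conv S_{i-1}$, above $L_{i-1}$ and below $L_{i+1}$. So it can meet $P$ only in a point of $R_i$, where it crosses $L_i$.

Put $f_i(a,c)=2b$ if the crossing is $p_i(b)$, and $f_i(a,c)=2b+1$ if it lies strictly between $p_i(b)$ and $p_i(b+1)$. The two unbounded parts of $L_i\setminus R_i$ get the next odd value at either end. By~\eqref{seven}, $-13\le f_i\le2n_i+15$.

The crossing moves forward when $a$ or $c$ increases. If $f_i(a,c)=f_i(a,c+1)$, this value is therefore odd. Then $p_{i-1}(a)$, $p_{i+1}(c)$, $p_{i+1}(c+1)$ and two consecutive points of $R_i'$ form a $K_5$. The same applies to the other variable. Hence $f_i$ is strictly increasing in each variable, and
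$$g_i(a,c)=f_i(a,c)-a-c$$
is nondecreasing in each variable. Its values at the two extreme corners give
$$-15\le g_i\le2n_i-n_{i-1}-n_{i+1}+15.$$
In particular the sequence $n_i-15(i-1)^2$ is concave. Since $n_1\ge n-7$ and $n_k\ge0$, we get
$$n\ \ge\ n_i\ \ge\ \Bigl(1-\frac{i-1}{k-1}\Bigr)(n-7)-15k^2\ \ge\ (1-\eps)n\qquad(i\le h).$$
Consequently
\begin{equation}\label{gsmall}
|g_i|\le3\eps n\qquad(1<i<h).
\end{equation}

\subsection*{A combinatorial grid}

Fix $1<i<h$, and consider pairs of integers $(a,b)$ such that $a$ and $2b-a$ lie in $[n/4,3n/4]$. Call such a pair {\em good for $i$} if there is a $c$ with $f_i(a,c)=2b$ such that $g_i$ is constant on the box $[a-h,a+h]\times[c-h,c+h]$.

Only $O(h\eps n^2)$ of these pairs are not good. Indeed, by~\eqref{gsmall} the number $2b$ lies between the first and last values of $f_i(a,\cdot)$, and this function skips at most $6\eps n$ values. So $c$ exists for all but $6\eps n^2$ pairs. When it exists, it is within $3\eps n$ of $2b-a$, so the box lies in the domain of $g_i$. If $g_i$ is not constant on the box, then $g_i(a+h,c+h)>g_i(a-h,c-h)$. Along each of the at most $2n$ diagonals $g_i$ increases at most $6\eps n$ times. So this happens for at most $24h\eps n^2$ pairs $(a,c)$, and each of them determines $b$.

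Start with any integers $a_1,a_2$ within $n/(20h)$ of $n/2$. There are at least $n^2/(200h^2)$ choices. For $i=2,\dots,h-1$, if $(a_{i-1},a_i)$ is good for $i$, let $a_{i+1}$ be the corresponding $c$; otherwise stop. We have $|a_{i+1}-2a_i+a_{i-1}|\le3\eps n$, so the numbers $a_i$ and $2a_i-a_{i-1}$ stay in $[n/4,3n/4]$. The points $p_i(a_i)$ are collinear, so $(a_{i-1},a_i)$ determines $(a_1,a_2)$. Thus only $O(h^2\eps n^2)$ starting pairs ever stop, and for small $\eps$ some pair does not.

For this pair put $p(x,i)=p_i(a_i+x)\in R_i'$, where $|x|\le h$ and $1\le i\le h$. Then for $1<i<h$ and $x\equiv x'\pmod2$,
\begin{equation}\label{mid}
p\Bigl(\frac{x+x'}2,\,i\Bigr)\mbox{ lies between }p(x,i-1)\mbox{ and }p(x',i+1).
\end{equation}

\subsection*{Straightening the grid}

We work in the projective plane and write $o_{ij}=L_i\cap L_j$. For $1<i<h$, project $L_i$ to $L_{i-1}$ from $p(0,i+1)$, and then back from $p(2,i+1)$. By~\eqref{mid}, the resulting projectivity $\sigma_i$ of $L_i$ maps $p(x,i)$ to $p(x+1,i)$ for $|x|\le h/2$. A point is fixed exactly if it lies on $L_{i-1}$ or on the line through the two centers. So the fixed points are $o_{i-1,i}$ and $o_{i,i+1}$.

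If $i\le h-2$, we can also project $L_i$ to $L_{i+1}$ from $p(0,i+2)$ and back from $p(-2,i+2)$. This map agrees with $\sigma_i^2$ at $p(-2,i)$, $p(0,i)$ and $p(2,i)$, so it equals $\sigma_i^2$. It therefore fixes $o_{i-1,i}$, which gives $o_{i-1,i}\in L_{i+1}\cup L_{i+2}$. Symmetrically, $o_{i,i+1}\in L_{i-1}\cup L_{i-2}$ if $3\le i<h$.

Suppose that $o_{12}\notin L_3$. Then $o_{12}$ and $o_{34}$ are distinct points of $L_4$, and $o_{34}\in L_1\cup L_2$. So $L_4$ equals $L_1$ or $L_2$, a contradiction. This argument applies to any four consecutive lines, read in either order. Hence $L_1,\dots,L_h$ pass through one point $o$.

Now $o$ is the only fixed point of $\sigma_i$, so $\sigma_i$ is a translation of the affine line $L_i\setminus\{o\}$. Let $e\in\R^3$ represent $o$. Then there are vectors $v_i$ such that $v_i+xe$ represents $p(x,i)$ for $1<i<h$ and $|x|\le h/2$. For $2<i<h-1$ the vectors $v_{i-1},v_{i+1},e$ are independent, and \eqref{mid} with $(x,x')=(0,0),(2,0),(0,2)$ gives $v_i=(v_{i-1}+v_{i+1})/2$. Thus $v_i=v+ie'$ for some $v$ and $e'$.

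In the chart with basis $e,e',v$, the image of $p(x,i)$ is $(x,i)$ for $1<i<h$ and $|x|\le h/2$. Among three consecutive points of a row or column, the middle one lies between the other two both in the original plane and in the image. So their third coordinates have the same sign. After negating the basis if necessary, this whole rectangular grid lies in $P^+$.

The convex hull of the grid lies in $\conv S_2$ and has no point above $L_{h-1}$. So it meets $P$ only in $R_2\cup\dots\cup R_{h-1}$. It meets each $L_i$ with $1<i<h$ in the segment spanned by one row of the grid, and that row consists of consecutive points of $R_i$. Hence the grid is closed. A translation of an $m\times m$ subgrid proves the lemma.\qed

\section{Proof of Lemma~\ref{ext}}\label{sext}

For a finite noncollinear set $S$, let $E(S)$ be the ellipse of largest area in $\conv S$. By John's theorem~\cite{J}, $\conv S\subset2E(S)$, where ellipses are dilated about their centers. Call $S$ {\em solid} if $\{1,\dots,m\}^2\subset S\subset\Z^2$ and $S$ contains all lattice points of $\frac12E(S)$. The grid itself is solid.

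Suppose that there is a sequence of counterexamples with $m\to\infty$. All limits refer to this sequence, and we pass to subsequences freely. In each counterexample, let $S$ be a maximal solid closed subset of $P^+$. Apply an affine map taking $E(S)$ to the unit disc $B$ centered at the origin. It takes $\Z^2$ to a translate $\Lambda$ of a lattice $\Lambda_0$, and
$$\Lambda\cap\tfrac12B\ \subset\ S\ \subset\ \Lambda\cap2B.$$
Since $S$ contains an $m\times m$ grid, $\Lambda_0$ has a basis of vectors of length $O(1/m)$. Let $\Delta$ be the area of a fundamental parallelogram. A {\em class} is one of the four cosets of $2\Lambda_0$ in $\Lambda$.

\subsection*{Counting lattice points}

For a fixed integer $d\ge1$ and a disc $U$ of fixed radius, every translate of $d\Lambda_0$ has $(\operatorname{area}U+o(1))/(d^2\Delta)$ points in $U$. A segment of bounded length contains $o(1/\Delta)$ points of $\Lambda$. Splitting $\Lambda$ into $2\times2$ blocks along the short basis shows that, for large $m$,
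\begin{equation}\label{dense}
\mbox{any $4/5$ of the points of $U\cap\Lambda$ include four that see each other in $\Lambda$.}
\end{equation}

\begin{claim}\label{sector}
Fix $0<\theta<\pi$ and $0<r\le\rho$. Let $\Sigma$ be a circular sector with apex $0$, angle $\theta$ and radius $r$, and let $z$ be any point. The lines through $z$ in the directions of the primitive vectors of $\Lambda_0$ in $\Sigma$ contain at most $(4\theta r\rho+o(1))/\Delta$ points of $\Lambda$ in any disc of diameter at most $\rho$, uniformly in $z$.
\end{claim}
\begin{proof}
List these vectors as $u_0,\dots,u_J$ by increasing length. Sorted by angle, $u_0,\dots,u_j$ span $j$ nonoverlapping lattice triangles with apex $0$, each of area at least $\Delta/2$. Hence $\theta|u_j|^2\ge j\Delta$, and in particular $J\le\theta r^2/\Delta$. The line for $u_0$ contributes $o(1/\Delta)$ points. The others contribute at most
$$\sum_{j=1}^J\frac{2\rho}{|u_j|}\ \le\ 4\rho\sqrt{\theta J/\Delta}\ \le\ 4\theta r\rho/\Delta.\qedhere$$
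\end{proof}

\begin{claim}\label{sieve}
Let at most four points $x_i\in\Lambda$ and a disc $U$ of fixed radius lie in a fixed bounded region. Let $\kappa$ be a class containing no $x_i$. For large $m$ there is a $w\in U\cap\kappa$ such that all $w-x_i$ are primitive.
\end{claim}
\begin{proof}
For $w\in U\cap\kappa$ write $w-x_i=du$ with $u$ primitive and $d\ge1$. Then $d$ is odd. Fix a large $Z$. If $1<d\le Z$, then $d$ has an odd prime factor $p\le Z$. The proportion of such $w$ is at most
$$\sum_{2<p\le Z}p^{-2}+o(1)\ \le\ \pi^2/8-1+o(1)\ <\ 0.24.$$
If $d>Z$, then $|u|=O(1/Z)$. By Claim~\ref{sector}, applied to four quadrants, the proportion of such $w$ is $O(1/Z)+o(1)$. So each $x_i$ excludes less than a quarter of $U\cap\kappa$.
\end{proof}

\subsection*{Filling the convex hull}

\begin{claim}\label{fill}
Let $T$ be a closed subset of $P^+$ with $S\subset T\subset\Lambda$, and suppose that $\conv T$ converges to a compact convex set $H$ in the Hausdorff metric. Then the following hold.
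\begin{enumerate}
\item For large $m$, no two points of $T$ in the same class see each other.
\item Every fixed compact set $K\subset\operatorname{int}H$ satisfies $K\cap\Lambda\subset T$ for large $m$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that $x,y\in T$ are in the same class and see each other. Using Claim~\ref{sieve} three times, choose a point of $\frac12B$ in each of the other three classes, with primitive differences to $x$, to $y$ and to the points chosen before. This gives a $K_5$, so the first part holds. We will use it in the following form:
\begin{equation}\label{rule}
\mbox{if $w\in\Lambda$, $u$ is primitive and $w\pm u\in T$, then $w\in T$.}
\end{equation}

Let $F$ be the set of points that have a neighborhood $U$ with $U\cap\Lambda\subset T$ for all large $m$. This set is open and contains the origin. Below, ``near'' means within a sufficiently small distance independent of $m$.

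Let $x,y\in F$, and let $w\in\Lambda$ be near $(x+y)/2$. By Claim~\ref{sieve} there is a $w'\in\Lambda$ near $x$ with $w'-w$ primitive. Then $2w-w'$ is near $y$, and $w\in T$ by~\eqref{rule}. So $F$ is closed under taking midpoints. Being open, it is convex.

Let $x\in F$ and let $v$ be an extreme point of $H$. Then $v$ is a limit of points $v_m\in T$. Let $w\in\Lambda$ be near $(3x+v)/4$. By Claim~\ref{sieve} there is a $w'\in\Lambda$ near $(x+v)/2$ such that $w'-v_m$ and $w'-w$ are primitive. Both $2w'-v_m$ and $2w-w'$ are near $x$, so they lie in $T$. Now~\eqref{rule} gives first $w'\in T$ and then $w\in T$. Hence $(3x+v)/4\in F$. Iterating, we see that $v$ lies in the closure of $F$.

The closure of the open convex set $F$ thus contains $H$, so $F\supset\operatorname{int}H$. The second part follows by compactness.
\end{proof}

From now on let $H=\lim\conv S$, so that $B\subset H\subset2B$. Given a unit vector $e$, a point $x\in H$ maximizing $\langle e,\cdot\rangle$, and a small fixed $\delta>0$, let $U$ be the closed disc of radius $\delta$ centered at $(1-2\delta)x$. We call $U$ an {\em end disc} for $e$ at $x$.

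The disc $U$ lies in $\operatorname{int}H$, so $U\cap\Lambda\subset S$ by Claim~\ref{fill}. It also lies within $5\delta$ of $x$, so $\langle e,w'-w\rangle\le5\delta+o(1)$ for $w\in U$ and $w'\in S$. Therefore, for large $m$,
\begin{equation}\label{short}
|w'-w|\le6\delta\quad\mbox{if $w\in U$, $w'\in S$ and $w'-w$ makes an angle of at most $7\delta$ with $e$.}
\end{equation}

\begin{claim}\label{rays}
Suppose that a ray starts at each point of $U\cap\Lambda$, at an angle of at most $7\delta$ with $e$, and that the lines of these rays have a common point. If $\delta$ is small and $m$ is large, then at most a tenth of the rays contain a second point of $S$.
\end{claim}
\begin{proof}
By~\eqref{short}, we can apply Claim~\ref{sector} with $\theta=14\delta$ and $r=\rho=6\delta$. The number of such rays is $(O(\delta^3)+o(1))/\Delta$, while $|U\cap\Lambda|=(\pi\delta^2+o(1))/\Delta$.
\end{proof}

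\subsection*{The set $S$ is all of $P^+$}

Suppose not, and let $q\in P^+\setminus S$ be nearest to $\conv S$. Then $q\notin\conv S$, so $|q|>1$, and $T=S\cup\{q\}$ is closed. Along a subsequence, one of three cases holds.

{\em Case 1: $|q|\to\infty$.} Take an end disc $U$ for $e=\lim q/|q|$. By Claim~\ref{rays}, $q$ sees at least nine tenths of $U\cap\Lambda$. With~\eqref{dense} this gives a $K_5$.

{\em Case 2: $q$ is bounded and $q\notin\Lambda$.} Take a vector of $\Lambda_0$ within $O(1/m)$ of $q/\sqrt m$, and let $u$ be the primitive vector in its direction. Then $|u|=o(1)$, and the line through $q$ parallel to $u$ passes within $o(1)$ of the origin. The lines parallel to $u$ that meet $\Lambda$ are equally spaced, at distance $o(1)$.

If $q$ is strictly between two neighboring ones, choose these two. If $q$ is on one of them, choose the next two on one side. In both cases no point of $\Lambda$ lies between $q$ and a point $w\in\Lambda$ on a chosen line. Indeed, the only candidate is $(q+w)/2$, and this would force $q\in\Lambda$. Each chosen line has two consecutive points of $\Lambda$ in $\frac12B$. These four points and $q$ form a $K_5$.

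{\em Case 3: $q$ is bounded and $q\in\Lambda$.} The ellipses $E(T)$ are bounded and have area at least $\pi$. So we may assume that $\conv T$ converges to a set $H'$, and $E(T)$ to a nondegenerate ellipse $E'\subset H'$. For large $m$ we have $\frac12E(T)\subset\frac34E'\subset\operatorname{int}H'$. By Claim~\ref{fill}, $T$ is solid, contrary to the maximality of $S$.

Hence $P^+=S$ for large $m$. By the first part of Claim~\ref{fill}, it only remains to treat $P^-$.

\subsection*{The set $P^-$ is empty}

The segments from the points of $S$ to a point $p\in P^0$ appear in the chart as rays with a common unit direction $e_p$. Let $\lambda_p$ be the length of the primitive vector of $\Lambda_0$ in this direction, with $\lambda_p=\infty$ if there is none. We claim that $\lambda_p\to0$ uniformly over $p\in P^0$.

Otherwise, along a subsequence, there are points $p\in P^0$ with $e_p\to e$ and $\lambda_p>6\delta$ for some small fixed $\delta$. Let $U$ be an end disc for $e$ of radius $\delta$. By~\eqref{short}, $p$ sees all of $U\cap\Lambda$, which gives a $K_5$.

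Now suppose that $P^-\ne\emptyset$. Choose $q\in P^-$ whose third coordinate is closest to zero, and let $z$ be its image. For $w\in S$, the part of the segment $wq$ with positive third coordinate appears as the ray from $w$ pointing away from $z$. By the choice of $q$, no point of $P^-$ blocks this segment. So $w$ sees $q$ unless this ray contains another point of $S$ or has direction $e_p$ for some $p\in P^0$. By Claim~\ref{sector}, applied to four quadrants of arbitrarily small radius, the latter happens for only $o(1/\Delta)$ points $w\in S$.

If $|z|\to\infty$, take an end disc $U$ for $e=-\lim z/|z|$. If $z$ converges to a point $z_0$, let $x$ be a point of $H$ farthest from $z_0$. Then $|x-z_0|\ge1$, and $x$ maximizes $\langle e,\cdot\rangle$ on $H$ for $e=(x-z_0)/|x-z_0|$. In this case take an end disc $U$ for $e$ at $x$.

In either case the rays from $U\cap\Lambda$ pointing away from $z$ satisfy the hypothesis of Claim~\ref{rays}. So $q$ sees a proportion of at least $9/10-o(1)$ of $U\cap\Lambda$, and~\eqref{dense} gives a $K_5$. Thus $P^-=\emptyset$ for large $m$, and the sequence of counterexamples cannot exist.\qed

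\section{Further Questions}

The chromatic number of finite visibility graphs is bounded for clique number at most four and unbounded for clique number six. For clique number five, our approach meets two obstacles already in Section~\ref{sgrid}. First, we need a long line. Its existence in large sets without six pairwise visible points is an open case of the big-line-big-clique conjecture of~\cite{KPW}; four collinear points were obtained only recently by Bonnet~\cite{Bo}. Second, the functions $f_i$ need no longer be strictly increasing.

Our proof gives no explicit value of $C$. It would be interesting to know whether the chromatic number six of the example in~\cite{DR} is the maximum for clique number four. By Theorem~\ref{main}, any better example lies on at most $C$ lines.

We also do not know whether the bound in Theorem~\ref{small} can be made polynomial in $k$.

\end{document}
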